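# Non-existence of Yamabe metrics on LeBrun's negative mass spaces of large degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Viaclovsky asked in 2010 whether the orbifold compactification of LeBrun's negative mass metric on $\mathcal O(-p)$, $p\ge3$, is conformal to a metric of constant scalar curvature. Only $SU(2)$-invariant solutions had been excluded. We show that the answer is negative for all but finitely many $p$, with no assumption on symmetry, energy or behaviour at the singular point. For every $p\geq 2$ we also exclude solutions invariant under the central circle. The proof is a concentration–compactness analysis as $p\to\infty$. Bubbles are ruled out by computing the Green's functions of the limit spaces.

## 1. Introduction and statement of the main results

Every conformal class on a closed manifold contains a metric of constant scalar curvature, by the work of Yamabe, Trudinger, Aubin and Schoen. On a compact four-orbifold with isolated singularities, whose largest local group has order $p$, the Yamabe constant is at most $8\pi\sqrt{6/p}$. If the inequality is strict, a minimizer exists. This is due to Akutagawa and Botvinnik [AB, Ak], and the criterion was extended to stratified spaces in [ACM].

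Without strict inequality there may be no solution at all. Viaclovsky [V1, Theorem 1.3] proved this for the conformal compactifications of hyperkähler ALE spaces. His proof is Obata's integral argument [Ob], which needs an Einstein metric in the conformal class of the regular part.

The next examples are LeBrun's scalar-flat ALE metrics on the line bundles $\mathcal O(-p)\to\mathbb{CP}^1$ [L1]. For $p=1$ the compactification is conformal to the Fubini–Study metric, and $p=2$ gives the Eguchi–Hanson space. For $p\ge3$ the mass is negative and the Ricci tensor is indefinite, so Obata's argument fails. Viaclovsky excluded $SU(2)$-invariant solutions and asked whether others exist [V1, Theorem 1.4 and the paragraph after it].

These compactifications are the weighted projective planes $\mathbb{CP}^2_{(1,1,p)}$ with their Bochner–Kähler conformal classes. In [V2] the question is raised again for $\mathbb{CP}^2_{(r,q,p)}$ with $p>r+q$. Ju and Viaclovsky [JV] later developed a compactness and degree theory on four-orbifolds and applied it to the LeBrun metrics, but a degree count cannot exclude solutions whose contributions cancel. To our knowledge, the question has not been decided for any $p\ge3$.

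### 1.1. The LeBrun metrics

Put $\varepsilon=1/p$. Let $(B_\varepsilon,h_\varepsilon)$ be the round two-sphere of curvature $4\varepsilon$, with area form $dA$. Consider the circle bundle over $B_\varepsilon$ with a connection form $\theta$ of period $2\pi$ satisfying $d\theta=2\,dA$. The associated complex line bundle $X_\varepsilon$ is diffeomorphic to $\mathcal O(-p)$. Let $s\ge0$ be the squared fibre norm, and set

$$
g_\varepsilon=(1+s)\Big(\frac{ds^2}{4\varphi}+h_\varepsilon\Big)+\frac{\varphi}{1+s}\,\theta^2,\qquad \varphi=s(1+\varepsilon s).\tag{1.1}
$$

This metric is smooth across the zero section $\Sigma=\{s=0\}$, complete and scalar-flat. With $r^2=1+s$, the metric $\varepsilon g_\varepsilon$ is LeBrun's metric as written in [V1, Section 2.3].

We write $K$ for the generator of the circle action on the fibres, so that $\theta(K)=1$. This circle is the centre of the symmetry group $U(2)$.

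The metric $u^2g_\varepsilon$ has scalar curvature $-6u^{-3}\Delta u$. Up to scaling, conformal metrics of constant positive scalar curvature therefore correspond to smooth solutions of

$$
-\Delta u=u^3,\qquad u>0.\tag{1.2}
$$

The compactification $\widehat X_\varepsilon$ adds one point at infinity, with group $\mathbb Z_p$. Its conformal orbifold metrics are of the form $u^2g_\varepsilon$ with $u$ comparable to $(1+s)^{-1}$.

### 1.2. The main results

**Theorem 1.1.** *There is $p_0$ such that, for every $p\ge p_0$, equation (1.2) has no solution on $(X_{1/p},g_{1/p})$. In particular, the conformal class of the orbifold $\widehat X_{1/p}=\mathbb{CP}^2_{(1,1,p)}$ contains no metric of constant scalar curvature.*

**Theorem 1.2.** *For every $p\ge2$, equation (1.2) has no solution on $(X_{1/p},g_{1/p})$ with $Ku=0$.*

Neither theorem assumes anything about $u$ at infinity. So metrics that are singular or complete at the orbifold point are excluded too.

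**Remark 1.3.** Theorem 1.2 fails for $p=1$, where $u=2/(1+s)$ is a solution. The number $p_0$ comes from a compactness argument and is not explicit. For the finitely many $p$ with $3\le p<p_0$, we leave open whether there are solutions with $Ku\neq0$. We do not treat other weights $(r,q,p)$.

In Section 2 we find the two possible limits of $X_\varepsilon$ as $\varepsilon\to0$, at the length scale of the circle orbits. In Section 3 we show that their Green's functions have positive mass. Section 4 deduces that all solutions are uniformly small at this scale. In Section 5 we show that small solutions are circle invariant, and that there are no invariant solutions. Section 6 gives consequences for the Yamabe constant and the Yamabe flow.

## 2. The limit spaces

We allow $\varepsilon=0$ in (1.1), taking $(B_0,h_0)$ to be the Euclidean plane. Then $X_0=\mathbb C^2$, with coordinates $w=w_1+iw_2$ and $\sqrt s\,e^{i\psi}$, and $\theta=d\psi+w_1dw_2-w_2dw_1$. The metric $g_0$ is complete. It is scalar-flat because it is a limit of the $g_\varepsilon$, see Lemma 2.1.

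For $\varepsilon\geq0$ put

$$\lambda=\sqrt{1+\varepsilon s}.$$

From (1.1) we read off

$$
d\mathrm{Vol}=\tfrac12(1+s)\,ds\,dA\,d\psi,\qquad |K|^2=\frac{\varphi}{1+s}\le\lambda^2,\qquad|\nabla s|=2|K|,\tag{2.1}
$$

$$
\Delta f=\frac{1}{1+s}\Big(4\partial_s(\varphi\,\partial_sf)+\Delta^{\rm hor}_{h_\varepsilon}f\Big)+\frac{1+s}{\varphi}K^2f.\tag{2.2}
$$

Here $\psi$ is a local fibre angle and $\Delta^{\rm hor}$ is the horizontal Laplacian of the connection.

Let $\nu=\nabla s/|\nabla s|$, and let dots denote derivatives along $\nu$. With $k=|K|$ and $b=\sqrt{1+s}$ we have $\dot s=2k$, and

$$
\mathrm{Ric}(\nu,\nu)=-\frac{\ddot k}{k}-2\,\frac{\ddot b}{b}=\frac{2(1-2\varepsilon)}{(1+s)^2}.\tag{2.3}
$$

We call $(X_0,g_0)$ and the flat space $\mathbb R^3\times S^1$, with circle of length $2\pi$, the **model spaces**.

**Lemma 2.1.** *Let $\varepsilon_i\to0$, $x_i\in X_{\varepsilon_i}$ and $\lambda_i=\lambda(x_i)$. A subsequence of $(X_{\varepsilon_i},\lambda_i^{-2}g_{\varepsilon_i},x_i)$ converges to a model space in the pointed $C^\infty$ topology.*

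*Proof.* Take normal coordinates $w$ on $B_{\varepsilon_i}$ centred below $x_i$, and trivialize the bundle by radial parallel transport. Then

$$h_\varepsilon=|dw|^2+O(\varepsilon|w|^2),\qquad \theta=d\psi+\big(1+O(\varepsilon|w|^2)\big)(w_1dw_2-w_2dw_1),$$

where the error terms are smooth functions of $\sqrt\varepsilon\,w$.

Put $s_i=s(x_i)$. If $s_i$ is bounded, then $\lambda_i\to1$ and the metrics converge to $g_0$ in these coordinates.

If $s_i\to\infty$, then $\mu_i=\lambda_i^2/(1+s_i)\to0$. Substitute $w=\sqrt{\mu_i}\,(\xi_1,\xi_2)$ and $s=s_i+2\lambda_i^2\xi_3$. On bounded sets of $\xi\in\mathbb R^3$ we have

$$\frac{1+s}{1+s_i}=1+2\mu_i\xi_3,\qquad\frac{\lambda^2}{\lambda_i^2}=1+2\varepsilon_i\xi_3,\qquad\frac{s}{1+s}\to1,\qquad\theta\to d\psi,$$

with all derivatives. Hence $\lambda_i^{-2}g_{\varepsilon_i}\to|d\xi|^2+d\psi^2$. ∎

On both model spaces the exponent $3$ is the borderline one for the test function method of [MP].

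**Lemma 2.2.** *On a model space, every smooth $u\ge0$ with $-\Delta u=u^3$ vanishes.*

*Proof.* On $X_0$ put $V=1+s$ and $\varrho=1+s+|w|^2$. On $\mathbb R^3\times S^1$ put $V=1$ and $\varrho=1+|\xi|^2$. In both cases $\varrho$ is proper, and by (2.1) and (2.2)

$$|\Delta\varrho|\le\frac8V,\qquad|\nabla\varrho|^2\le\frac{4\varrho}V,\qquad\int_{\{\varrho\le2R\}}V^{-3/2}\le CR^{3/2}.$$

Let $\chi$ be a smooth cut-off function of $\varrho/R$, equal to $1$ for $\varrho\le R$ and to $0$ for $\varrho\ge2R$. Then $\Delta(\chi^3)$ is supported in $A_R=\{R\le\varrho\le2R\}$, where it is bounded by $C\chi/(RV)$. By Hölder's inequality,

$$\int u^3\chi^3=-\int u\,\Delta(\chi^3)\le C\Big(\int_{A_R}u^3\chi^3\Big)^{1/3},$$

with $C$ independent of $R$. Thus $u^3$ is integrable. The right side then tends to $0$ as $R\to\infty$, so $u=0$. ∎

## 3. Green's functions and positivity of the mass

### 3.1. Poles of harmonic functions

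Let $(Y,g)$ be a scalar-flat four-manifold and let $x\in Y$. We use geodesic polar coordinates $(r,n)$ at $x$. The notation $f=O_k(r^\gamma)$ means $|\nabla^jf|\le Cr^{\gamma-j}$ for $j\le k$.

**Lemma 3.1.** *Let $H$ be positive and harmonic in a punctured neighbourhood of $x$. There are constants $a=a_x(H)\ge0$ and $b=b_x(H)$ such that $-\Delta H=4\pi^2a\,\delta_x$ and*

$$H=a\Big(r^{-2}+\tfrac1{12}\mathrm{Ric}_x(n,n)\Big)+b+O_2(r^{1/2}).$$

*Proof.* The first assertion is Bôcher's theorem. Since $\sqrt{\det g}=1-\frac16\mathrm{Ric}_x(n,n)r^2+O(r^3)$, we have

$$\Delta r^{-2}=\tfrac23\mathrm{Ric}_x(n,n)\,r^{-2}+O_1(r^{-1}).$$

As $\mathrm{Ric}_x$ is trace-free, $\Delta\big(\mathrm{Ric}_x(n,n)\big)=-8\,\mathrm{Ric}_x(n,n)r^{-2}+O_1(1)$. So the distributional Laplacian of $H-a(r^{-2}+\frac1{12}\mathrm{Ric}_x(n,n))$ is a function of size $O_1(r^{-1})$. It lies in $L^q$ for all $q<4$, so this difference is $C^{1/2}$ at $x$. Schauder estimates on dyadic annuli give the bounds on derivatives. ∎

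We detect the sign of $b$ with a localized form of Obata's identity [Ob]. Suppose $u>0$ and $-\Delta u=\kappa u^3$ for a constant $\kappa\ge0$. Put

$$v=\frac1u,\qquad P=\frac{|\nabla v|^2+\kappa/2}{v},\qquad W(u)=\frac1{2v^2}\big(\nabla P+\mathrm{Ric}(\nabla v)\big),$$

and let $A$ be the trace-free Hessian of $v$.

**Lemma 3.2.** *We have*

$$\operatorname{div}\big(\tfrac12v^{-2}\nabla P\big)=v^{-3}\big(|A|^2+\mathrm{Ric}(\nabla v,\nabla v)\big),\tag{3.1}$$

$$\operatorname{div}W(u)\ge-\tfrac1{16}|\mathrm{Ric}|^2u.\tag{3.2}$$

*If $H$ is as in Lemma 3.1 and $a_x(H)>0$, then*

$$\lim_{r\to0}\int_{\partial B(x,r)}\langle W(H),\partial_r\rangle=-24\pi^2\,b_x(H).\tag{3.3}$$

*Proof.* The equation reads $\Delta v=2P$. Hence $A=\nabla^2v-\frac P2g$ and $\nabla P=2v^{-1}A(\nabla v)$. The Ricci identity gives

$$\operatorname{div}A=\tfrac32\nabla P+\mathrm{Ric}(\nabla v)=3v^{-1}A(\nabla v)+\mathrm{Ric}(\nabla v).$$

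Since $\frac12v^{-2}\nabla P=v^{-3}A(\nabla v)$, this proves (3.1).

The Ricci tensor is trace-free and divergence-free, so

$$\operatorname{div}\big(\tfrac12v^{-2}\mathrm{Ric}(\nabla v)\big)=\tfrac12v^{-2}\langle\mathrm{Ric},A\rangle-v^{-3}\mathrm{Ric}(\nabla v,\nabla v).$$

Adding this to (3.1) gives $\operatorname{div}W=v^{-3}\big(|A|^2+\frac v2\langle\mathrm{Ric},A\rangle\big)$. Completing the square yields (3.2).

For (3.3) we have $\kappa=0$. Both sides are homogeneous of degree one in $H$, so assume $a=1$. With $\beta=b+\frac1{12}\mathrm{Ric}_x(n,n)$, Lemma 3.1 gives

$$v=r^2-\beta r^4+O_2(r^{9/2}),\qquad P=4-12\beta r^2+O_1(r^{5/2}).$$

Therefore

$$\langle W(H),\partial_r\rangle=\big(-12\beta+\mathrm{Ric}_x(n,n)\big)r^{-3}+O(r^{-5/2})=-12b\,r^{-3}+O(r^{-5/2}).$$

Integrating over the sphere gives (3.3). ∎

### 3.2. The Green's functions of the model spaces

**Proposition 3.3.** *Let $Y$ be a model space and let $x\in Y$. There is a positive harmonic function $G_x$ on $Y\setminus\{x\}$, tending to zero at infinity, with*

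$$a_x(G_x)=1,\qquad b_x(G_x)\ge\tfrac1{12}.$$

The number $b_x(G_x)$ is the mass at $x$. Formula (3.5) below is the hyperbolic analogue of Page's Green's function for the Gibbons–Hawking metrics [Pa]. See also [At], and [Zo] for the Pedersen metric. We verify it directly.

*Proof.* On $\mathbb R^3\times S^1$, with $x$ the origin, take

$$G_x=\sum_{j\in\mathbb Z}\big(|\xi|^2+(\psi+2\pi j)^2\big)^{-1}.$$

Then $b_x(G_x)=\sum_{j\ne0}(2\pi j)^{-2}=\frac1{12}$.

Now let $Y=X_0$, and put $z=\sqrt s$ and $V=1+z^2$. Let $w_0,z_0,s_0$ be the coordinates of $x$.

**Step 1 – Poles on $\Sigma$.** If $z_0=0$, take $G_x=(z^2+|w-w_0|^2)^{-1}$. This function is harmonic by (2.2). Along a geodesic normal to $\Sigma$ at $x$ we have $r=z+z^3/6+O(z^5)$, so $G_x-r^{-2}\to\frac13$. By (2.3) and Lemma 3.1, $a=1$ and $b=\frac13-\frac16=\frac16$.

**Step 2 – The formula for other poles.** Let $z_0>0$. Away from $\Sigma$, the space $X_0$ is a circle bundle over hyperbolic space $\mathbb H^3$, with metric $g_{\mathbb H}=z^{-2}(dz^2+|dw|^2)$. It has the form of LeBrun's hyperbolic ansatz [L2]:

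$$g_0=z^2\big(Vg_{\mathbb H}+V^{-1}\theta^2\big),\qquad d\theta=*dV.$$

Equation (2.2) becomes

$$\Delta(F/z)=\frac1{z^3V}\big(\Delta^{\rm hor}_{\mathbb H}+1+V^2K^2\big)F.\tag{3.4}$$

Use polar coordinates $(t,\omega)\in(0,\infty)\times S^2$ on $\mathbb H^3$, centred at $(w_0,z_0)$. Transporting $x$ in parallel along the rays gives a section of the bundle. Let $T$ be the fibre angle measured from this section, and put $U(t,\omega)=\int_0^tV(t',\omega)\,dt'$. Define

$$G_x=\frac{1}{2zz_0\sinh t}\,\operatorname{Re}\coth\frac{U+iT}2=\frac1{2zz_0\sinh t}\cdot\frac{\sinh U}{\cosh U-\cos T}.\tag{3.5}$$

**Step 3 – Harmonicity.** In this gauge $\theta=dT+\alpha$, where $\alpha$ is a $t$-dependent one-form on $S^2$ that vanishes at $t=0$. Let the subscript $S$ denote operators on the unit sphere. The equation $d\theta=*dV$ splits into

$$\partial_t\alpha=-*_Sd_SV,\qquad d_S\alpha=\sinh^2t\;\partial_tV\,\mathrm{vol}_S .$$

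The first equation gives $\alpha=-*_Sd_SU$. The second then gives $\Delta_SU=-\sinh^2t\,\partial_tV$.

The horizontal differential of $\Phi=U+iT$ is therefore

$$D\Phi=V\,dt+d_SU+i*_Sd_SU .$$

Using the complex bilinear extension of the metric and $\operatorname{div}\alpha=0$, we obtain

$$\langle D\Phi,D\Phi\rangle=V^2,\qquad K\Phi=i,\qquad\Delta^{\rm hor}_{\mathbb H}\Phi=\Delta_{\mathbb H}U=2V\coth t.$$

Also $(\Delta_{\mathbb H}+1)(1/\sinh t)=0$. For holomorphic $f$ it follows that

$$\big(\Delta^{\rm hor}_{\mathbb H}+1+V^2K^2\big)\frac{f(\Phi)}{\sinh t}=\frac{f''(\Phi)\,(V^2-V^2)+f'(\Phi)\,(2V\coth t-2V\coth t)}{\sinh t}=0.$$

By (3.4), $G_x$ is harmonic away from $\Sigma$ and from the orbit of $x$.

We have $U\ge t$ and $2zz_0\cosh t=|w-w_0|^2+z^2+z_0^2$. This shows that $G_x$ is locally bounded near $\Sigma$ and tends to zero at infinity. Near points of the orbit of $x$ other than $x$, the angle $T$ stays away from $0$ and $\sinh U/\sinh t$ is bounded. So $G_x$ is locally bounded there too. Both exceptional sets have codimension at least two, so $G_x$ extends harmonically to $X_0\setminus\{x\}$.

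**Step 4 – The mass.** We approach $x$ along the geodesic with tangent $\nu$. On it $T=0$ and $2zz_0\sinh t=s-s_0=:\eta$. With $q(s)=1+1/s$, and with all integrals over $[s_0,s]$,

$$U=\tfrac12\int q,\qquad r=\tfrac12\int\sqrt q,\qquad G_x=\frac{\coth(U/2)}\eta=\frac4{\eta\int q}+\frac {q(s_0)}{12}+o(1).$$

Taylor expansion gives

$$\eta\int q-\Big(\int\sqrt q\Big)^2=\frac{q'(s_0)^2}{48\,q(s_0)}\,\eta^4+o(\eta^4).$$

Evaluating at $x$, we find

$$\lim_{r\to0}\big(G_x-r^{-2}\big)=\frac q{12}-\frac{q'^2}{12q^3}=\frac{V^4-1}{12sV^3}=\frac{V^3+V^2+V+1}{12V^3}.$$

So $a_x(G_x)=1$. Subtracting $\frac1{12}\mathrm{Ric}(\nu,\nu)=\frac1{6V^2}$ gives

$$b_x(G_x)=\frac{V^3+V^2-V+1}{12V^3}>\frac1{12}.\qquad∎$$

## 4. Concentration–compactness and a uniform bound

### 4.1. Analytic tools

We need the following Harnack inequality.

**Theorem 4.1** (Li–Zhang [LZ, Theorem 1.1], case $n=4$). *Let $g$ be a smooth metric on the unit ball of $\mathbb R^4$, with scalar curvature $S_g$. There are $R_0,C>0$, depending only on ellipticity and derivative bounds for $g$, such that every smooth positive solution of $-\Delta_gu+\frac16S_gu=u^3$ satisfies*

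$$\sup_{B(0,R)}u\cdot\inf_{B(0,4R)}u\le CR^{-2}\qquad\text{for }0<R\le R_0 .$$

Let $Y$ be a model space. Let $g_i$ be scalar-flat metrics on open sets exhausting $Y$, converging in $C^\infty_{\rm loc}$ to the metric of $Y$. Let $u_i$ solve (1.2) for $g_i$.

For each $y\in Y$ and each sufficiently small $R$, there is $C=C(y,R)$ such that for large $i$

$$\sup_{B(y,R)}u_i\cdot\inf_{B(y,5R)}u_i\le C,\tag{4.1}$$

$$\|u_i\|_{L^{3/2}(B(y,R))}+\int_{B(y,R)}u_i^3\le C\inf_{B(y,5R)}u_i.\tag{4.2}$$

The first bound is Theorem 4.1. The second holds because $u_i$ is positive and superharmonic. Its $L^{3/2}$ part is the weak Harnack inequality [GT, Theorem 8.18]. The other part follows from the lower bound for the Dirichlet Green's function of $B(y,10R)$ on $B(y,5R)\times B(y,R)$.

We also use the standard small energy estimate, which goes back to [Tr]. There is $\eta_0>0$ such that, if $\int u_i^4\le\eta_0$ on some ball around $y$ for all large $i$, then the $u_i$ are uniformly bounded near $y$.

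### 4.2. Exclusion of bubbles

The next proof follows Schoen's strategy [Sc] of playing a local sign condition against positivity of the mass.

**Proposition 4.2.** *In the setting above, $u_i\to0$ locally uniformly on $Y$.*

*Proof.* It suffices to show that every subsequence has a further subsequence with this property.

**Step 1 – The dichotomy.** By (4.1) and (4.2), $\int_{B(y,R)}u_i^4\le C$. After passing to a subsequence, the measures $u_i^4\,d\mathrm{Vol}_{g_i}$ converge weakly to a Radon measure $\mu$. The set

$$F=\{y\in Y:\mu(\{y\})\ge\eta_0\}$$

is locally finite, and the $u_i$ are locally uniformly bounded on $Y\setminus F$.

If $F$ is empty, a subsequence converges in $C^2_{\rm loc}$ to a non-negative solution, which vanishes by Lemma 2.2. We now assume that there is $x\in F$ and derive a contradiction.

**Step 2 – A harmonic limit with a pole.** Choose $R$ so small that (4.1) and (4.2) hold at $x$ and the closure of $B(x,10R)$ meets $F$ only in $x$. Put

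$$M_i=\sup_{B(x,R)}u_i,\qquad\delta_i=\inf_{B(x,5R)}u_i,\qquad H_i=u_i/\delta_i.$$

Then $M_i\to\infty$ and $M_i\delta_i\le C$, so $\delta_i\to0$. The functions $H_i$ satisfy

$$-\Delta_{g_i}H_i=u_i^2H_i=\delta_i^2H_i^3.$$

By superharmonicity, $\delta_i$ is attained on $\partial B(x,5R)$. The set $Y\setminus F$ is connected, so the ordinary Harnack inequality bounds $H_i$ locally from above and below there. Hence a subsequence converges in $C^\infty_{\rm loc}(Y\setminus F)$ to a positive harmonic function $H$.

The flux of $-\nabla H$ through $\partial B(x,R)$ equals $4\pi^2a_x(H)$. It is also the limit of the fluxes of $-\nabla H_i$. Thus

$$4\pi^2a_x(H)=\lim_{i\to\infty}\frac1{\delta_i}\int_{B(x,R)}u_i^3\ \ge\ \liminf_{i\to\infty}\frac1{\delta_iM_i}\int_{B(x,R)}u_i^4\ \ge\ \frac{\eta_0}C>0.$$

**Step 3 – The constant term is positive.** Put $a=a_x(H)$ and $h=H-aG_x$. By Lemma 3.1, $h$ is bounded near $x$, so it extends harmonically across $x$. Near the other points of $F$ it is bounded below, so it extends superharmonically. At infinity $\liminf h\ge0$, because $G_x\to0$.

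The minimum principle gives $h\ge0$. By Proposition 3.3,

$$b_x(H)=a\,b_x(G_x)+h(x)>0.$$

**Step 4 – The constant term is non-positive.** Let $0<r<R$. We integrate (3.2) for the smooth function $H_i$ over $B(x,r)$, using the metric $g_i$ and $\kappa=\delta_i^2$. By (4.2) and Hölder's inequality, the outward flux of $W(H_i)$ through $\partial B(x,r)$ is at least

$$-C\int_{B(x,r)}H_i\ge-Cr^{4/3},$$

with $C$ independent of $i$ and $r$. Near $\partial B(x,r)$ the convergence is smooth and $\kappa\to0$. So the flux of $W(H)$ satisfies the same bound. Letting $r\to0$ and using (3.3) gives $b_x(H)\le0$, contradicting Step 3. ∎

**Corollary 4.3.** *There is $p_0\ge3$ such that, for $p\ge p_0$, every solution of (1.2) on $X_{1/p}$ satisfies $\lambda u\le\frac12$ everywhere.*

*Proof.* Otherwise there are $\varepsilon_i\to0$, solutions $u_i$ on $X_{\varepsilon_i}$ and points $x_i$ with $\lambda_iu_i(x_i)>\frac12$, where $\lambda_i=\lambda(x_i)$. The function $\lambda_iu_i$ solves (1.2) for the metric $\lambda_i^{-2}g_{\varepsilon_i}$. Lemma 2.1 and Proposition 4.2 give $\lambda_iu_i(x_i)\to0$ along a subsequence, a contradiction. ∎

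## 5. Symmetry and non-existence

### 5.1. Small solutions are circle invariant

We use the Poincaré inequality on the orbits, in the spirit of [LNT].

**Proposition 5.1.** *Let $p\ge3$, and let $u$ solve (1.2) on $X_{1/p}$ with $\lambda u\le\frac12$. Then $Ku=0$.*

*Proof.* Let $\tilde u$ be the rotation of $u$ by a fixed angle, and put $f=u-\tilde u$. Then $f$ has mean zero on each orbit, $|f|\le\lambda^{-1}$, and

$$-\Delta f=Qf,\qquad Q=u^2+u\tilde u+\tilde u^2\le\tfrac34\lambda^{-2}.$$

For $c>0$ let $\eta=(\lambda^{-1}-c)_+$. This function has compact support and is constant on orbits. By (2.1) we have $|\nabla\lambda|\le\varepsilon$, so $|\nabla\eta|\le\varepsilon\lambda^{-2}$.

Wirtinger's inequality on the orbits, the bound $|K|\le\lambda$ and the equation give

$$\int\frac{\eta^2f^2}{\lambda^2}\le\int|\nabla(\eta f)|^2=\int Q\eta^2f^2+\int|\nabla\eta|^2f^2\le\frac34\int\frac{\eta^2f^2}{\lambda^2}+\varepsilon^2\int\frac{f^2}{\lambda^4}.$$

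The last integral is at most $C\int_0^\infty\lambda^{-6}(1+s)\,ds<\infty$. Letting $c\to0$, we obtain $(\frac14-\varepsilon^2)\int\lambda^{-4}f^2\le0$. Since $\varepsilon\le\frac13$, it follows that $f=0$. ∎

### 5.2. Invariant solutions are radial

Define $\rho\in(0,\infty]$ by $\varepsilon s=(e^{2\rho}-1)^{-1}$. Then $\rho=\infty$ on $\Sigma$, and $\rho\to0$ at infinity. Moreover

$$\frac{ds}{d\rho}=-2\varphi,\qquad\varphi=\frac p{4\sinh^2\rho}.$$

By (2.2), a solution with $Ku=0$ satisfies

$$-\partial_\rho^2u-\frac{\Delta_{S^2}u}{\sinh^2\rho}=\varphi\,(1+s)\,u^3.\tag{5.1}$$

We apply the method of moving planes [GNN] in the integral form of [Te].

**Proposition 5.2.** *Every solution of (1.2) on $X_{1/p}$ with $Ku=0$ is a function of $s$ alone.*

*Proof.* **Step 1 – Transfer to $\mathbb R^4$.** View $(\rho,\omega)\in(0,\infty)\times S^2$ as polar coordinates on $\mathbb H^3$ around a point $o$. Then (5.1) says that $\phi=u/\sinh\rho$ solves

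$$-\Delta_{\mathbb H}\phi-\phi=\mathcal V\phi^3,\qquad\mathcal V=\tfrac p4(1+s).$$

The weight $\mathcal V$ is a strictly decreasing function of $\rho$.

Fix a totally geodesic plane through $o$. Choose half-space coordinates $(x_1,x_2,z)$ in which $o=(0,0,1)$ and the plane is $\{x_1=0\}$. For $x\in\mathbb R^4$ put $z=(x_3^2+x_4^2)^{1/2}$, so that $\cosh\rho=(1+|x|^2)/2z$. The function

$$\Psi=\frac\phi z=\frac{2u\coth\rho}{1+|x|^2}$$

satisfies $-\Delta_{\mathbb R^4}\Psi=\mathcal V\Psi^3$ away from the plane $\{z=0\}$ and the circle $\mathcal C=\{x_1=x_2=0,\ z=1\}$.

Each set $\{\rho\ge\rho_0\}$, $\rho_0>0$, corresponds to a compact part of $X_{1/p}$. On it $\mathcal V$ is bounded and $\Psi$ is comparable to $(1+|x|^2)^{-1}$. So the plane $\{z=0\}$ is removable, and $\Psi$ is a positive solution on $\mathbb R^4\setminus\mathcal C$.

**Step 2 – An integral inequality.** For $t>0$ let $\Omega_t=\{x_1>t\}$. On $\Omega_t$ we have $\cosh\rho\ge\sqrt{1+t^2}$, so the bounds of Step 1 apply there.

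Let $\Psi_t,\mathcal V_t,\mathcal C_t$ be the reflections of $\Psi,\mathcal V,\mathcal C$ in $\{x_1=t\}$. On $\Omega_t$ we have $\mathcal V_t\ge\mathcal V$, strictly where $z>0$. Put $f_t=(\Psi-\Psi_t)_+$ on $\Omega_t\setminus\mathcal C_t$. Then $0\le f_t\le\Psi$, the function $f_t$ vanishes on $\partial\Omega_t$, and

$$-\Delta(\Psi-\Psi_t)\le3\mathcal V\Psi^2f_t\qquad\text{where }f_t>0.$$

We test this with $\eta^2f_t$, where $\eta$ has compact support disjoint from $\mathcal C_t$:

$$\int|\nabla(\eta f_t)|^2\le3\int\mathcal V\Psi^2\eta^2f_t^2+\int|\nabla\eta|^2f_t^2.$$

The circle has codimension three, and $f_t=O((1+|x|^2)^{-1})$. So we can let $\eta\to1$ in such a way that the last term tends to zero. The Sobolev and Hölder inequalities then give

$$\|f_t\|_{L^4}^2\le C\Big(\int_{\{f_t>0\}}\mathcal V^2\Psi^4\Big)^{1/2}\|f_t\|_{L^4}^2,\tag{5.2}$$

with a universal constant $C$.

**Step 3 – Moving the plane.** The function $\mathcal V^2\Psi^4$ is integrable on each $\Omega_t$. So (5.2) gives $f_t=0$ for large $t$. Let $t_0$ be the infimum of all $t>0$ such that $f_\tau=0$ for every $\tau\ge t$.

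Suppose $t_0>0$. By continuity, $\Psi_{t_0}-\Psi\ge0$ on the connected set $\Omega_{t_0}\setminus\mathcal C_{t_0}$. There

$$-\Delta(\Psi_{t_0}-\Psi)\ge(\mathcal V_{t_0}-\mathcal V)\Psi^3,$$

and the right side is non-negative and not identically zero. The strong maximum principle gives $\Psi_{t_0}>\Psi$.

Hence the indicator function of $\{f_t>0\}$ tends to zero almost everywhere as $t\to t_0$. By dominated convergence and (5.2), $f_t=0$ for all $t$ near $t_0$. This contradicts the definition of $t_0$.

So $t_0=0$. Repeating the argument with $x_1$ replaced by $-x_1$ shows that $\Psi$ is even in $x_1$. The plane through $o$ was arbitrary, so $u$ depends only on $\rho$. ∎

### 5.3. There are no radial solutions

For conformal factors that extend to the orbifold, the next statement is [V1, Theorem 1.4]. We need it without a condition at infinity.

**Proposition 5.3.** *For $p\ge2$, no solution of (1.2) on $X_{1/p}$ is a function of $s$ alone.*

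*Proof.* Suppose $u$ is such a solution. Write primes for derivatives in $\rho$, and use Lemma 3.2 with $\kappa=1$.

By (2.3), $\mathrm{Ric}(\nabla v,\nabla v)\ge0$, so the right side of (3.1) is non-negative. On $\Sigma$ the function $v$ is constant and $\nabla v=0$. Thus $\nabla^2v$ vanishes on $T\Sigma$, and $A=-\frac P2g\ne0$ there. So the right side of (3.1) is positive near $\Sigma$.

By (2.1), the flux of $v^{-2}\nabla P$ through a level set of $s$ is a fixed positive multiple of $\varphi u^2\partial_sP=-\frac12u^2P'$. Integrating (3.1) over sublevel sets of $s$ gives

$$-u^2P'\ge c>0\qquad\text{for }0<\rho\le1.\tag{5.3}$$

Next, (5.1) reads $u''=-\varphi(1+s)u^3$, and $\varphi(1+s)$ is comparable to $\rho^{-3}$ on $(0,2]$. So $u$ is positive and concave on $(0,\infty)$, hence non-decreasing. For $0<\rho\le1$ we obtain $u(\rho)\ge u(1)\rho$ and

$$\frac{u(\rho)}\rho\ge u'(\rho)\ge\int_\rho^{2\rho}\varphi(1+s)u^3\,d\rho\ge c\,\frac{u(\rho)^3}{\rho^2}.$$

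In particular $u^2\le C\rho$. Then (5.3) gives $-P'\ge c/\rho$, so $P\to\infty$ as $\rho\to0$.

On the other hand $|\nabla\rho|^2=1/(\varphi(1+s))$, and therefore

$$P=\frac{u'^2}{\varphi(1+s)u^3}+\frac u2\le\frac{C\rho}u+\frac u2\le C\qquad\text{for }0<\rho\le1.$$

This is a contradiction. ∎

### 5.4. Proofs of the main theorems

Theorem 1.2 follows from Propositions 5.2 and 5.3.

*Proof of Theorem 1.1.* Take $p_0$ from Corollary 4.3 and let $p\ge p_0$. By Proposition 5.1, any solution of (1.2) satisfies $Ku=0$. By Theorem 1.2, there is no such solution.

Now let $u^2g_{1/p}$ be an orbifold metric on $\widehat X_{1/p}$ with constant scalar curvature $S$. Then $-6\Delta u=Su^3$ and $u\to0$ at infinity, so $u$ has an interior maximum. The strong maximum principle excludes $S\le0$. If $S>0$, then $\sqrt{S/6}\,u$ solves (1.2), which is impossible. ∎

## 6. Consequences for the Yamabe constant and the Yamabe flow

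Fix a smooth conformal orbifold metric $\hat g$ on $\widehat X_{1/p}$. Its Yamabe constant is positive [V1, Section 4].

**Corollary 6.1.** *Let $p\ge p_0$.*

1. *The Yamabe constant of $(\widehat X_{1/p},[\hat g])$ equals $8\pi\sqrt{6/p}$ and is not attained.*
2. *The normalized Yamabe flow $u(t)^2\hat g$ starting from $\hat g$ exists for all time, and $u(t)\rightharpoonup0$ in $H^1$ as $t\to\infty$.*

*Proof.* The first statement follows from Theorem 1.1 and the existence criterion of [AB, Ak] recalled in the introduction.

For the second we use the results of Carron, Lye and Vertman [CLV, Sections 3 and 4], which apply to compact orbifolds with positive Yamabe constant. They show that the flow exists for all time. They also show that every sequence $t_k\to\infty$ has a subsequence along which $u(t_k)$ converges weakly in $H^1$ to a solution of the Yamabe equation. This limit is either zero or bounded between two positive constants. Theorem 1.1 excludes the second possibility. ∎

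## References

- [Ak] K. Akutagawa, *Computations of the orbifold Yamabe invariant*, Math. Z. 271 (2012).
- [AB] K. Akutagawa, B. Botvinnik, *The Yamabe invariants of orbifolds and cylindrical manifolds, and $L^2$-harmonic spinors*, J. Reine Angew. Math. 574 (2004).
- [ACM] K. Akutagawa, G. Carron, R. Mazzeo, *The Yamabe problem on stratified spaces*, Geom. Funct. Anal. 24 (2014).
- [At] M. F. Atiyah, *Green's functions for self-dual four-manifolds*, Adv. in Math. Suppl. Stud. 7A (1981).
- [CLV] G. Carron, J. O. Lye, B. Vertman, *Convergence of the Yamabe flow on singular spaces with positive Yamabe constant*, arXiv:2106.01799.
- [GNN] B. Gidas, W.-M. Ni, L. Nirenberg, *Symmetry and related properties via the maximum principle*, Comm. Math. Phys. 68 (1979).
- [GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.
- [JV] T. Ju, J. Viaclovsky, *Conformally prescribed scalar curvature on orbifolds*, arXiv:2112.05207.
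- [L1] C. LeBrun, *Counter-examples to the generalized positive action conjecture*, Comm. Math. Phys. 118 (1988).
- [L2] C. LeBrun, *Explicit self-dual metrics on $\mathbb{CP}_2\#\cdots\#\mathbb{CP}_2$*, J. Differential Geom. 34 (1991).
- [LZ] Y. Y. Li, L. Zhang, *A Harnack type inequality for the Yamabe equation in low dimensions*, Calc. Var. Partial Differential Equations 20 (2004).
- [LNT] C.-S. Lin, W.-M. Ni, I. Takagi, *Large amplitude stationary solutions to a chemotaxis system*, J. Differential Equations 72 (1988).
- [MP] E. Mitidieri, S. I. Pohozaev, *A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities*, Proc. Steklov Inst. Math. 234 (2001).
- [Ob] M. Obata, *The conjectures on conformal transformations of Riemannian manifolds*, J. Differential Geom. 6 (1971).
- [Pa] D. N. Page, *Green's functions for gravitational multi-instantons*, Phys. Lett. B 85 (1979).
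- [Sc] R. Schoen, *On the number of constant scalar curvature metrics in a conformal class*, in: Differential Geometry, Pitman Monogr. Surveys Pure Appl. Math. 52 (1991).
- [Te] S. Terracini, *On positive entire solutions to a class of equations with a singular coefficient and critical exponent*, Adv. Differential Equations 1 (1996).
- [Tr] N. S. Trudinger, *Remarks concerning the conformal deformation of Riemannian structures on compact manifolds*, Ann. Scuola Norm. Sup. Pisa 22 (1968).
- [V1] J. Viaclovsky, *Monopole metrics and the orbifold Yamabe problem*, Ann. Inst. Fourier 60 (2010); arXiv:1002.2119.
- [V2] J. Viaclovsky, *Einstein metrics and Yamabe invariants of weighted projective spaces*, Tohoku Math. J. 65 (2013); arXiv:1206.1285.
- [Zo] K. Zoubos, *Holography and quaternionic Taub-NUT*, arXiv:hep-th/0209235.
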